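\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QC}{\mathrm{QC}(\mathbb{S}^{2})}
\newcommand{\QR}{\mathrm{QC}_{\mathbb{R}}(\mathbb{S}^{2})}
\newcommand{\QS}{\mathrm{QS}(\mathbb{S}^{1})}
\newcommand{\Frag}{\mathrm{Frag}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Distortion elements for quasiconformal and quasisymmetric homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{8pt}

\begin{abstract}
Let $G$ be the group of quasiconformal homeomorphisms of the Riemann sphere or the group of quasisymmetric homeomorphisms of the circle, and let $K(f)$ be the maximal dilatation of an element $f$ of $G$. We prove that $f$ is a distortion element of $G$ if and only if
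$$\lim_{n\rightarrow+\infty}\frac{1}{n}\log K(f^{n})=0.$$
More generally, we give a sharp bound for the word lengths of an arbitrary sequence of elements of $G$ in a suitable subgroup with seven generators. This determines the distorted finitely generated subgroups of $G$. It also shows that the abstract group $G$ has a canonical quasi-isometry type, for which we give a formula.
\end{abstract}

\section{Introduction}

A group of homeomorphisms of a given regularity usually comes with a way of measuring how complicated its elements are: a norm of the derivative, a Lipschitz constant, a dilatation. One would like to know how much of this analytic information is contained in the group law. Distortion elements give a precise form to this question.

For a subset $\mathcal{G}$ of a group $G$ and an element $g$ of the subgroup generated by $\mathcal{G}$, we write $l_{\mathcal{G}}(g)$ for the length of a shortest word in $\mathcal{G}\cup\mathcal{G}^{-1}$ which represents $g$. We say that $g$ is \emph{distorted} in $G$, or is a \emph{distortion element} of $G$, if there is a finite set $\mathcal{G}\subset G$ such that $g\in\langle\mathcal{G}\rangle$ and $l_{\mathcal{G}}(g^{n})/n$ tends to $0$. Elements of finite order are included. For instance, the homeomorphisms $d(z)=2z$ and $b(z)=z|z|$ of the Riemann sphere satisfy $bdb^{-1}=d^{2}$. Hence $d$ is distorted among quasiconformal homeomorphisms, although its derivative at $0$ prevents it from being distorted among diffeomorphisms.

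The work of Polterovich \cite{Pol} and of Franks and Handel \cite{FH} on lattice actions drew attention to the problem of describing the distortion elements of transformation groups. For homeomorphisms of spheres, the answer is the following.

\begin{theo}[Calegari--Freedman \cite{CF}]
All the elements of the group $\mathrm{Homeo}_{0}(\mathbb{S}^{n})$ are distorted.
\end{theo}

On a surface with infinite fundamental group there is an obstruction, which is the linear growth of the diameter $d_{n}$ of the image of a fundamental domain under a lift of $f^{n}$.

\begin{theo}[Militon \cite{Mil}]
A homeomorphism $f$ of a compact orientable surface $S$ which is isotopic to the identity and satisfies $d_{n}\log d_{n}=o(n)$ is distorted in $\mathrm{Homeo}_{0}(S)$.
\end{theo}

For diffeomorphisms, Avila \cite{Avi} proved that the irrational rotations of the circle are distorted in class $C^{\infty}$, and Navas \cite{Nav} showed that a $C^{2}$ diffeomorphism of the interval can be distorted in class $C^{1}$ without being distorted in class $C^{2}$. We refer to \cite{EN} and \cite{GM} for recent work in dimension one.

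Here we solve the problem for two classical groups which lie between diffeomorphisms and homeomorphisms: the quasiconformal group of the $2$-sphere and the quasisymmetric group of the circle. Up to index two, these are the quasi-isometry groups of the hyperbolic spaces $\mathbb{H}^{3}$ and $\mathbb{H}^{2}$. Exponential growth of the dilatation is an obvious obstruction to distortion, and we show that there is no other. We know of no earlier characterization for either group.

As in \cite{CF}, \cite{Avi} and \cite{Mil}, we cut homeomorphisms into pieces and store all the pieces in finitely many generators. Two difficulties appear. First, a quasiconformal generator can only store pieces of uniformly bounded dilatation, so the number of pieces must be allowed to grow, even on the sphere. Second, retrieving the pieces one at a time costs a logarithmic factor, as in the theorem of Militon above, and an exact criterion cannot afford such a loss. We use the Beltrami equation to gather the pieces into a bounded number of blocks, and we retrieve each block at once.

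The results are stated in Section 2. The blocks are built in Section 3 and stored in Section 4. The criterion is proved in Section 5 for the sphere and in Section 6 for the circle. Section 7 contains examples, and Section 8 deals with subgroups and length functions.

\section{Notations and results}

We identify $\mathbb{S}^{2}$ with $\mathbb{C}\cup\{\infty\}$ and $\mathbb{S}^{1}$ with $\mathbb{R}\cup\{\infty\}$. We use the chordal distance
$$\sigma(z,w)=\frac{2|z-w|}{\sqrt{(1+|z|^{2})(1+|w|^{2})}},\qquad \sigma(z,\infty)=\frac{2}{\sqrt{1+|z|^{2}}}.$$
All homeomorphisms preserve the orientation, products are compositions, and $[f,g]=fgf^{-1}g^{-1}$.

Let $\QC$ be the group of quasiconformal homeomorphisms of $\mathbb{S}^{2}$, and let $K(f)\geq1$ be the maximal dilatation of $f\in\QC$. Let $\QS$ be the group of homeomorphisms of $\mathbb{S}^{1}$ which are boundary values of quasiconformal homeomorphisms of the upper half-plane. By the theorem of Beurling and Ahlfors \cite{BA}, these are the quasisymmetric homeomorphisms. For $f\in\QS$, we denote by $K(f)$ the infimum of the dilatations of these extensions.

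Throughout, $G$ is one of the groups $\QC$ and $\QS$. In both cases $K(fg)\leq K(f)K(g)$ and $K(f^{-1})=K(f)$, so that the limit
$$\lambda(f)=\lim_{n\rightarrow+\infty}\frac{1}{n}\log K(f^{n})$$
exists and is invariant under conjugation.

\begin{proposition}\label{easy}
If $f$ is distorted in $G$, then $\lambda(f)=0$.
\end{proposition}

\begin{proof}
If $\mathcal{G}$ is finite and $f\in\langle\mathcal{G}\rangle$, then $\log K(f^{n})\leq l_{\mathcal{G}}(f^{n})\max_{g\in\mathcal{G}}\log K(g)$.
\end{proof}

Our main result is the converse.

\begin{theorem}\label{main}
An element $f$ of $\QC$ (respectively of $\QS$) is distorted in $\QC$ (respectively in $\QS$) if and only if $\lambda(f)=0$.
\end{theorem}

On the sphere, this criterion has a geometric form and a dynamical form.

\begin{corollary}\label{forms}
Let $f$ be an element of $\QC$.
\begin{enumerate}
\item The element $f$ is distorted in $\QC$ if and only if, for every $\epsilon>0$, there is $h\in\QC$ with $K(hfh^{-1})\leq1+\epsilon$.
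\item If $f$ is a $C^{1}$ diffeomorphism, it is distorted in $\QC$ if and only if the two Lyapunov exponents of every ergodic $f$-invariant probability measure are equal.
\end{enumerate}
\end{corollary}

Theorem \ref{main} comes from an estimate which holds for any sequence of elements. The dilatation alone cannot control word lengths, because it does not see the noncompact group of M\"obius transformations. We correct it as follows. For distinct points $x$ and $y$ of the sphere, let
$$e(x,y)=\log\frac{2}{\sigma(x,y)}\geq0.$$

\begin{definition}
For $f\in G$, let $s(f)$ be the maximum of $e(f(x),f(y))$ over the pairs of distinct points $x,y$ of $\{0,1,\infty\}$. The \emph{size} of $f$ is
$$\|f\|=\log K(f)+\log(1+s(f)).$$
\end{definition}

\begin{theorem}\label{sequence}
There are a constant $C$ and a set $\mathcal{G}_{0}$ of six elements of $G$ with the following property. For every sequence $(f_{n})_{n\geq1}$ in $G$, there is $F\in G$ such that all the $f_{n}$ belong to the group generated by $\mathcal{G}=\mathcal{G}_{0}\cup\{F\}$ and
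$$l_{\mathcal{G}}(f_{n})\leq C\,(1+\log n+\|f_{n}\|).$$
Conversely, for every finite set $\mathcal{G}\subset G$, there is a constant $C_{\mathcal{G}}$ such that $\|f\|\leq C_{\mathcal{G}}(1+l_{\mathcal{G}}(f))$ for all $f\in\langle\mathcal{G}\rangle$.
\end{theorem}

\noindent\textbf{Remark.} Both terms of the upper bound are needed. For $\|f_{n}\|$, this is the second assertion. For $\log n$, it follows from the fact that balls in a finitely generated group grow at most exponentially.

The proof of Theorem \ref{sequence} has two steps. The first one compares the size with a fragmentation length (Proposition \ref{blocks} and Corollary \ref{qi}). The second one passes from fragmentation to word length in a finitely generated group (Lemma \ref{storage}).

Finally, every concave rate between the logarithmic and the linear ones is the best possible rate of some distortion element.

\begin{theorem}\label{example}
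Let $(v_{n})_{n\geq0}$ be an increasing concave sequence with $v_{0}=0$, $v_{n}\geq\log(1+n)$ and $v_{n}/n\rightarrow0$. There is $f\in\QC$ such that:
\begin{enumerate}
\item For every finite set $\mathcal{G}\subset\QC$ with $f\in\langle\mathcal{G}\rangle$, we have $\inf_{n\geq1}l_{\mathcal{G}}(f^{n})/v_{n}>0$.
\item For some such set, $\sup_{n\geq1}l_{\mathcal{G}}(f^{n})/v_{n}<+\infty$.
\end{enumerate}
\end{theorem}

\section{Dilatation and fragmentation}

\subsection{Classical facts}

We write $\mathbb{D}$ for the open unit disc and $\rho$ for its hyperbolic distance, normalized by $\rho(0,r)=\log\frac{1+r}{1-r}$. A \emph{Beltrami coefficient} is an element $\mu$ of $L^{\infty}(\mathbb{C})$ with $\|\mu\|_{\infty}<1$. The coefficient of $f\in\QC$ is $\mu_{f}=f_{\bar z}/f_{z}$. We use the following facts, for which we refer to \cite{Ahl}, \cite{AIM} and \cite{LV}.

\begin{enumerate}
\item[(Q1)] A homeomorphism of $\mathbb{S}^{2}$ which is $K$-quasiconformal near every point outside a finite set is $K$-quasiconformal. A $1$-quasiconformal map is conformal.
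\item[(Q2)] For $f,g\in\QC$, we have
$$\log K(fg^{-1})=\esssup_{z}\rho(\mu_{f}(z),\mu_{g}(z)).$$
If $\mu_{f}=\mu_{g}$ almost everywhere on an open set $V$, then $fg^{-1}$ is conformal on $g(V)$.
\item[(Q3)] Every Beltrami coefficient $\mu$ is the coefficient of an element of $\QC$. If $\mu$ vanishes outside $\mathbb{D}$, exactly one such element $v$ satisfies $v(z)=z+O(1/z)$ at infinity. It is called the \emph{principal solution}. By the area theorem, $v(z)=z+\sum_{k\geq1}\beta_{k}z^{-k}$ for $|z|>1$, with $|\beta_{k}|\leq1$.
\item[(Q4)] Given $K\geq1$ and three distinct points, there is $A$ such that every $K$-quasiconformal homeomorphism $f$ of $\mathbb{S}^{2}$ fixing these points satisfies $\sigma(f(x),f(y))\leq A\,\sigma(x,y)^{1/K}$ for all $x$ and $y$.
\end{enumerate}

Let $\QR$ be the subgroup of $\QC$ formed by the maps which commute with complex conjugation and preserve the upper half-plane. It will serve for the case of the circle. From now on, $Q$ is one of the groups $\QC$ and $\QR$. A Beltrami coefficient is \emph{admissible} if $Q=\QC$, or if $Q=\QR$ and $\mu(\bar z)=\overline{\mu(z)}$. The coefficients of elements of $Q$ are admissible. By uniqueness, the principal solution of an admissible coefficient belongs to $Q$.

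\subsection{The fragmentation length}

Let $U=\{|z|\leq8\}$, and let $\Sigma_{U}$ be the set of elements of $Q$ which are supported in $U$ and have dilatation at most $4$. The maps
$$\iota(z)=-1/z\qquad\mbox{and}\qquad b(z)=z|z|$$
belong to $Q$, with $K(\iota)=1$ and $K(b)=2$. We set
$$\Sigma=\Sigma_{U}\cup\{\iota,b,b^{-1}\},\qquad\Frag(f)=l_{\Sigma}(f).$$
We will see that $\Sigma$ generates $Q$. Observe that an element of $Q$ of dilatation at most $4$ which is the identity on $\mathbb{D}$ belongs to $\iota\Sigma_{U}\iota$.

\begin{definition}
A \emph{block of weight $m$}, where $m\geq1$, is a product of $m$ elements of $\Sigma_{U}$, or one of the maps $b^{m}$ and $b^{-m}$, or, when $m=1$, the map $\iota$.
\end{definition}

The goal of this section is the following statement. It is essential for the next section that the number of blocks does not depend on $f$.

\begin{proposition}\label{blocks}
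There are constants $N_{0}$ and $C$ such that every $f\in Q$ is a product of at most $N_{0}$ blocks whose total weight is at most $C(1+\|f\|)$.
\end{proposition}

We need three lemmas. In the rest of this section and in the next one, $C$ denotes absolute constants, which may change from line to line.

\begin{lemma}\label{holder}
\begin{enumerate}
\item For every $g\in Q$, there is $c_{g}\geq0$ such that $e(g(x),g(y))\leq K(g)\,e(x,y)+c_{g}$ for all $x\neq y$.
\item There is $c_{0}\geq0$ such that, if $g$ is a product of $m$ elements of $\Sigma$, then $e(g(x),g(y))\leq4^{m}(e(x,y)+c_{0})$ for all $x\neq y$. In particular, $s(g)\leq4^{m}(1+c_{0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inequality $\sigma(x,y)\leq A\,\sigma(g(x),g(y))^{1/K}$ gives
$$e(g(x),g(y))\leq K\,e(x,y)+K\log(A/2)+\log2.$$
As M\"obius transformations are Lipschitz, (Q4) provides such an inequality for every $g\in Q$, with $K=K(g)$. This proves the first assertion.

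The elements of $\Sigma_{U}$ fix $9$, $10$ and $\infty$, and $\Sigma$ has only three other elements. So we can take $K=4$ and the same $A$ for all $g\in\Sigma$. Thus there is $c_{0}\geq0$ with $e(g(x),g(y))+c_{0}\leq4(e(x,y)+c_{0})$ for all $g\in\Sigma$. The second assertion follows by induction, since $e\leq1$ on the pairs of distinct points of $\{0,1,\infty\}$.
\end{proof}

Fix a smooth function $\chi:[0,+\infty)\rightarrow[0,1]$, equal to $1$ on $[0,4]$ and to $0$ on $[8,+\infty)$, with $|\chi'|\leq1/3$. For $v\in Q$ such that $\infty\notin v(U)$, define a map $v^{\flat}$ of the sphere by
$$v^{\flat}(z)=z+\chi(|z|)(v(z)-z)\ \mbox{ on }U,\qquad v^{\flat}(z)=z\ \mbox{ outside }U.$$
It is equal to $v$ on $\{|z|\leq4\}$. It commutes with complex conjugation if $v$ does. Hence it belongs to $Q$ as soon as it is a quasiconformal homeomorphism.

\begin{lemma}\label{principal}
Let $\mu$ be an admissible coefficient which vanishes outside $\mathbb{D}$, let $v$ be its principal solution, and let $m\geq1$ be an integer with $\log K(v)\leq m$. Then $v^{\flat}$ is a product of $m$ elements of $\Sigma_{U}$, and $(v^{\flat})^{-1}v\in\iota\Sigma_{U}\iota$. In particular, $v$ is a product of four blocks of total weight $m+3$.
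\end{lemma}

\begin{proof}
By (Q3), for $|z|\geq4$ we have
$$|v(z)-z|\leq\sum_{k\geq1}4^{-k}=\frac13,\qquad|v'(z)-1|\leq\sum_{k\geq1}k4^{-k-1}=\frac19.$$
Therefore the differential of $v^{\flat}$ differs from the identity by at most $2/9$ in operator norm on $\{|z|\geq4\}$. It is invertible there, with dilatation at most $11/7<2$. As $v^{\flat}=v$ on $\{|z|\leq4\}$, the map $v^{\flat}$ is a local homeomorphism of the sphere, hence a homeomorphism. It is quasiconformal by (Q1), its coefficient is $\mu$ on $\mathbb{D}$, and it is $2$-quasiconformal outside $\overline{\mathbb{D}}$. Note that this last bound does not depend on $K(v)$.

The map $(v^{\flat})^{-1}v$ is the identity on $\{|z|\leq4\}$. The maps $v$ and $v^{\flat}$ send $\mathbb{S}^{2}\setminus\overline{\mathbb{D}}$ onto the same set, and $v$ is conformal there. So $(v^{\flat})^{-1}v$ is $2$-quasiconformal and belongs to $\iota\Sigma_{U}\iota$.

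For $0\leq j\leq m$, let $\mu_{j}(z)$ be the point of the segment $[0,\mu(z)]$ such that
$$\rho(0,\mu_{j}(z))=\frac{j}{m}\,\rho(0,\mu(z)).$$
The coefficients $\mu_{j}$ are admissible and vanish outside $\mathbb{D}$. Let $v_{j}$ be their principal solutions and let $g_{j}=v_{j}^{\flat}$. The first paragraph applies to each $v_{j}$. Thus $\rho(\mu_{g_{j}},\mu_{g_{j-1}})$ is almost everywhere at most $1$ on $\mathbb{D}$ and at most $2\log2$ outside $\mathbb{D}$. By (Q2), the map $g_{j}g_{j-1}^{-1}$ has dilatation at most $4$, so it belongs to $\Sigma_{U}$. As $g_{0}$ is the identity,
$$v^{\flat}=(g_{m}g_{m-1}^{-1})\cdots(g_{1}g_{0}^{-1}).\qedhere$$
\end{proof}

The M\"obius transformations in $Q$ form the connected group $\mathrm{PSL}_{2}(\mathbb{C})$ or $\mathrm{PSL}_{2}(\mathbb{R})$. Let $a_{t}(z)=\exp(t)z$. By the Cartan decomposition, each of them can be written $M=ka_{t}k'$, where $t=t(M)\geq0$ and where $k,k'\in Q$ are rotations, that is, isometries of $\sigma$. Since $a_{-t}=\iota a_{t}\iota$, we have $t(M^{-1})=t(M)$.

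\begin{lemma}\label{mobius}
Let $M\in Q$ be a M\"obius transformation.
\begin{enumerate}
\item The map $M$ is a product of at most $C$ blocks of total weight at most $C(1+\log(1+t(M)))$.
\item For every $W\in Q$, we have $t(M)\leq s(W)+s(MW)+\log4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is close enough to the identity, then $M^{\flat}$ is $C^{1}$-close to the identity. Hence $M^{\flat}\in\Sigma_{U}$ and $(M^{\flat})^{-1}M\in\iota\Sigma_{U}\iota$. In a connected Lie group, a compact set is contained in a power of any given neighbourhood of the identity. So $\Frag$ is finite and bounded on the set formed by the rotations in $Q$ and by the $a_{t}$ with $0\leq t\leq1$.

Write $M=ka_{t}k'$ and let $j=\lceil\log_{2}(1+t)\rceil$. The relation $ba_{t}b^{-1}=a_{2t}$ gives
$$M=k\,b^{j}\,a_{t/2^{j}}\,b^{-j}\,k',\qquad t/2^{j}\leq1,$$
which proves the first assertion.

Let $\delta=2\exp(-s(W))$. The three points $k'W(0)$, $k'W(1)$ and $k'W(\infty)$ are at mutual distances at least $\delta$. At most one of them lies in $\{|z|<\delta/4\}$. The images of two others under $a_{t}$ are therefore at distance at most $8\exp(-t)/\delta$ from $\infty$. Hence
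$$2\exp(-s(MW))\leq16\exp(-t)/\delta,$$
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
Let $m=\lfloor\log K(f)\rfloor+1$. Let $v$ be the principal solution of the coefficient which is equal to $\mu_{f}$ on $\mathbb{D}$ and to $0$ elsewhere, and let $u=fv^{-1}$. By (Q2), the maps $u$ and $v$ have dilatation at most $K(f)$, and $u$ is conformal on $v(\mathbb{D})$.

Let us find a round disc in $v(\mathbb{D})=v^{\flat}(\mathbb{D})$. If $y\notin\mathbb{D}$, then $e(0,y)\leq1$. Lemmas \ref{principal} and \ref{holder} give
$$e(v(0),v^{\flat}(y))\leq t_{0},\qquad\mbox{where }t_{0}=4^{m}(1+c_{0}).$$
So $v(\mathbb{D})$ contains the open ball of centre $v(0)$ and radius $2\exp(-t_{0})$ for $\sigma$. Choose a rotation $k\in Q$ with $k(\infty)=v(0)$. This is possible when $Q=\QR$ as well, because $v(0)$ is then real. The M\"obius transformation $L=ka_{t_{0}}$ sends $\mathbb{S}^{2}\setminus\overline{\mathbb{D}}$ into this ball.

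It follows that $uL$ is conformal outside $\overline{\mathbb{D}}$. Let $w$ be the principal solution of $\mu_{uL}$. Then $K(w)=K(u)\leq K(f)$, and $uL=Mw$ for a M\"obius transformation $M\in Q$. We have obtained
$$f=MW,\qquad W=wL^{-1}v.$$

Apply Lemma \ref{principal} to $v$ and $w$, and Lemma \ref{mobius} to $L^{-1}$. As $\log(1+t_{0})\leq Cm$, the map $W$ is a product of a bounded number of blocks of total weight at most $Cm$. By Lemma \ref{holder}, this implies $\log(1+s(W))\leq Cm$. The second assertion of Lemma \ref{mobius} now gives
$$\log(1+t(M))\leq Cm+\log(1+s(f))\leq C(1+\|f\|).$$
We conclude by applying the first assertion of that lemma to $M$.
\end{proof}

\begin{corollary}\label{qi}
The set $\Sigma$ generates $Q$, and there is $C\geq1$ such that, for all $f\in Q$,
$$\frac1C\|f\|-C\leq\Frag(f)\leq C\|f\|+C.$$
\end{corollary}

\begin{proof}
Proposition \ref{blocks} gives the upper bound. If $\Frag(f)=m$, then $K(f)\leq4^{m}$, and $s(f)\leq4^{m}(1+c_{0})$ by Lemma \ref{holder}. Hence $\|f\|\leq2m\log4+\log(2+c_{0})$.
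\end{proof}

\section{Fragmentation and word length}

Consider the affine maps
$$\tau(z)=z+5,\qquad d(z)=2z,\qquad c(z)=\frac34+\frac{z}{64}.$$
Let $\varphi$ be the radial homeomorphism given by $\varphi(z)=z/2$ for $|z|\leq1$, by $\varphi(z)=\frac{3|z|-2}{2}\cdot\frac{z}{|z|}$ for $1\leq|z|\leq2$, and by $\varphi(z)=z$ for $|z|\geq2$. These four maps belong to $Q$. We set
$$\mathcal{G}_{0}=\{\iota,b,c,d,\tau,\varphi\}.$$

\begin{lemma}\label{storage}
For each $i\geq1$, let $w_{i}$ be a product of $m_{i}\geq1$ elements of $\Sigma_{U}$. There is $F\in Q$, with $K(F)\leq4$, such that every $w_{i}$ belongs to the group generated by $\mathcal{G}=\mathcal{G}_{0}\cup\{F\}$ and
$$l_{\mathcal{G}}(w_{i})\leq C(m_{i}+\log i).$$
\end{lemma}

\noindent\textbf{Remark.} The proof uses Anderson's infinite repetition \cite{And}, and the method of storing a sequence on disjoint discs and extracting its terms by commutators (\cite{CF}, \cite{Avi}, see also \cite{LM}). For homeomorphisms, with no constraint on the dilatation, a bound which is logarithmic in $i$ is due to Militon \cite[Section 4]{Mil}. What we need here is that the logarithm is added to $m_{i}$, and not multiplied by it.

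\begin{proof}
\textbf{Infinite repetition.} The disc $c(U)$ lies in the open annulus $\{1/2<|z|<1\}$. For $g\in Q$ supported in $U$, define $R(g)$ to be $\varphi^{j}cgc^{-1}\varphi^{-j}$ on $\varphi^{j}c(U)$, for every $j\geq0$, and the identity elsewhere. The discs $\varphi^{j}c(U)$ are pairwise disjoint and shrink to $0$, so $R(g)$ is a homeomorphism supported in $\overline{\mathbb{D}}$. As $\varphi$ is conformal on $\mathbb{D}$, (Q1) shows that $R(g)\in Q$ and $K(R(g))=K(g)$.

The map $R$ is a group morphism. Moreover $\varphi R(g)\varphi^{-1}=(cgc^{-1})^{-1}R(g)$, so that
\begin{equation}\label{anderson}
[R(g),\varphi]=cgc^{-1}.
\end{equation}

\textbf{Addresses.} Let $N_{i}=i+m_{i}$ and $p_{i}=N_{i}^{3}+iN_{i}$. We have
$$(p_{i},p_{i}+m_{i}]\subset(N_{i}^{3}+iN_{i},N_{i}^{3}+(i+1)N_{i}]\subset(N_{i}^{3},N_{i}^{3}+N_{i}^{2}].$$
The last interval separates two indices with different values of $N_{i}$, and the middle one separates two indices with the same value. So the intervals $(p_{i},p_{i}+m_{i}]$ are pairwise disjoint. Note also that $p_{i}+m_{i}\leq2N_{i}^{3}$.

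\textbf{The generator.} Write $w_{i}=g_{i,1}\cdots g_{i,m_{i}}$ with $g_{i,j}\in\Sigma_{U}$. Let $\Delta=\{|z|\leq2\}$. The discs $\tau^{p}(\Delta)$, for $p\in\mathbb{Z}$, are pairwise disjoint. Define
$$F=\tau^{p_{i}+j}R(g_{i,j})\tau^{-(p_{i}+j)}\quad\mbox{on }\tau^{p_{i}+j}(\Delta),\qquad i\geq1,\ 1\leq j\leq m_{i},$$
and let $F$ be the identity elsewhere. This is a homeomorphism of the sphere which is $4$-quasiconformal near every point of $\mathbb{C}$. By (Q1), $F\in Q$ and $K(F)\leq4$.

\textbf{Retrieving a block.} Each map $F_{p}=\tau^{-p}F\tau^{p}$ preserves $\Delta$, and $F_{p_{i}+j}=R(g_{i,j})$ on $\Delta$. Consider the product
\begin{equation}\label{telescope}
P_{i}=F_{p_{i}+1}F_{p_{i}+2}\cdots F_{p_{i}+m_{i}}=\tau^{-p_{i}}\,(\tau^{-1}F)^{m_{i}}\,\tau^{p_{i}+m_{i}}.
\end{equation}
Since $R$ is a morphism, $P_{i}$ is equal to $R(w_{i})$ on $\Delta$. Thus $P_{i}=R(w_{i})E_{i}$, where $E_{i}$ is the identity on $\Delta$. The map $\varphi$ is supported in $\Delta$, so it commutes with $E_{i}$. By \eqref{anderson},
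$$w_{i}=c^{-1}[R(w_{i}),\varphi]c=c^{-1}[P_{i},\varphi]c.$$

The relation $d\tau d^{-1}=\tau^{2}$ and the binary expansion of $p$ give $l_{\mathcal{G}}(\tau^{p})\leq3\log_{2}p+1$ for $p\geq1$. With \eqref{telescope}, we obtain
$$l_{\mathcal{G}}(w_{i})\leq2l_{\mathcal{G}}(P_{i})+4\leq4m_{i}+12\log_{2}(2N_{i}^{3})+8\leq C(m_{i}+\log i).\qedhere$$
\end{proof}

\begin{proposition}\label{sequenceQ}
Both assertions of Theorem \ref{sequence} hold in the group $Q$.
\end{proposition}

\begin{proof}
Decompose each $f_{n}$ by Proposition \ref{blocks}. At most $N_{0}$ of its blocks are products of elements of $\Sigma_{U}$. Label them $w_{i}$ with $N_{0}(n-1)<i\leq N_{0}n$, and give the unused labels to the identity, with weight $1$. Let $F$ be given by Lemma \ref{storage} for the sequence $(w_{i})$.

A block of $f_{n}$ of weight $m$ then has length at most $C(m+\log(N_{0}n))$. This is also true of the blocks $\iota$ and $b^{\pm m}$, as $\iota$ and $b$ are generators. Summing over the at most $N_{0}$ blocks gives the first assertion.

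If $\mathcal{G}\subset Q$ is finite, then $\Frag(f)\leq l_{\mathcal{G}}(f)\max_{g\in\mathcal{G}}\Frag(g)$ on $\langle\mathcal{G}\rangle$. The second assertion follows from Corollary \ref{qi}.
\end{proof}

\section{Case of the sphere}

Theorem \ref{sequence} for the sphere is Proposition \ref{sequenceQ} with $Q=\QC$. To deduce Theorem \ref{main}, we check that the correction term in the size is controlled by the dilatation along a sequence of iterates.

\begin{lemma}\label{iterates}
For every $g\in Q$, we have $\limsup_{q\rightarrow+\infty}\|g^{q}\|/q\leq2\log K(g)$.
\end{lemma}

\begin{proof}
By Lemma \ref{holder}, $s(g^{q+1})\leq K(g)s(g^{q})+c_{g}$. Hence $s(g^{q})\leq K(g)^{q}(1+qc_{g})$, and $\|g^{q}\|\leq2q\log K(g)+\log(2+qc_{g})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the sphere]
One implication is Proposition \ref{easy}. For the other one, apply Theorem \ref{sequence} to the sequence $(f^{n})_{n\geq1}$. We get a finite set $\mathcal{G}$ with $f\in\langle\mathcal{G}\rangle$. The sequence $l_{\mathcal{G}}(f^{n})/n$ converges, by subadditivity. For every $m\geq1$, Lemma \ref{iterates} applied to $g=f^{m}$ gives
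$$\lim_{n\rightarrow+\infty}\frac{l_{\mathcal{G}}(f^{n})}{n}=\lim_{q\rightarrow+\infty}\frac{l_{\mathcal{G}}(f^{mq})}{mq}\leq\frac{2C\log K(f^{m})}{m}.$$
The right-hand side tends to $2C\lambda(f)$ as $m$ tends to infinity. So $f$ is distorted if $\lambda(f)=0$.
\end{proof}

The first part of Corollary \ref{forms} follows from Theorem \ref{main} and from the next lemma. Its proof is the classical midpoint argument of nonpositive curvature. See Bochi and Navas \cite{BN} for statements of this kind about cocycles of isometries, and Sullivan \cite{Sul} and Tukia \cite{Tuk} for groups of bounded dilatation.

\begin{lemma}
For $f\in\QC$, we have $\inf_{h\in\QC}\log K(hfh^{-1})=\lambda(f)$.
\end{lemma}

\begin{proof}
For every $h$, we have $\lambda(f)=\lambda(hfh^{-1})\leq\log K(hfh^{-1})$. Let us prove the opposite inequality.

Endow the set of Beltrami coefficients with the distance $D(\mu,\nu)=\esssup\rho(\mu,\nu)$. Let $\mu*\nu$ be the pointwise hyperbolic midpoint of $\mu$ and $\nu$. The convexity of the hyperbolic distance gives $D(\mu*\nu,\mu'*\nu)\leq\frac12D(\mu,\mu')$.

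Define $T(\mu_{h})=\mu_{hf}$. By the chain rule, $(T\mu)(z)=T_{z}(\mu(f(z)))$ almost everywhere, where $T_{z}$ is a conformal automorphism of $\mathbb{D}$ which depends only on the differential of $f$ at $z$. So $T$ is well defined and $T(\mu*\nu)=T\mu*T\nu$. Put $\Theta(n)=\inf_{\mu}D(\mu,T^{n}\mu)$. For $\nu=\mu*T^{n}\mu$, we get
$$D(\nu,T^{n}\nu)=D(\mu*T^{n}\mu,\,T^{2n}\mu*T^{n}\mu)\leq\frac12D(\mu,T^{2n}\mu).$$
Hence $\Theta(n)\leq\frac12\Theta(2n)$. By (Q2) and (Q3), $\Theta(n)=\inf_{h}\log K(hf^{n}h^{-1})$. Therefore $\Theta(1)\leq2^{-j}\log K(f^{2^{j}})$ for all $j$, and we let $j$ tend to infinity.
\end{proof}

\begin{proof}[End of the proof of Corollary \ref{forms}]
Suppose that $f$ is a $C^{1}$ diffeomorphism. Let $\kappa_{n}(x)$ be the logarithm of the ratio of the larger to the smaller singular value of $Df^{n}(x)$. The functions $\kappa_{n}$ are continuous, they satisfy $\kappa_{n+m}\leq\kappa_{n}+\kappa_{m}\circ f^{n}$, and $\log K(f^{n})=\max\kappa_{n}$.

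For a subadditive sequence of continuous functions over a compact system, the limit of $\frac1n\max\kappa_{n}$ is the supremum, over the ergodic invariant probability measures $\eta$, of the limit of $\frac1n\int\kappa_{n}\,d\eta$ (see \cite{Sch}). This last limit is the difference between the two Lyapunov exponents of $\eta$. So $\lambda(f)=0$ exactly when all these differences vanish.
\end{proof}

Thus a diffeomorphism of the sphere with a saddle fixed point is undistorted in $\QC$, whereas it is distorted as a homeomorphism by \cite{CF}.

\section{Case of the circle}

A quasiconformal homeomorphism of the upper half-plane extends by reflection to an element of $\QR$ with the same dilatation. So the restriction to $\mathbb{S}^{1}$ is a surjective morphism
$$r:\QR\rightarrow\QS.$$
The points $0$, $1$ and $\infty$ lie on $\mathbb{S}^{1}$, hence $s(r(g))=s(g)$ and $\|r(g)\|\leq\|g\|$. Conversely, every $f\in\QS$ has a preimage $\hat f$ with $K(\hat f)\leq2K(f)$, and thus with $\|\hat f\|\leq\|f\|+\log2$.

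\begin{proof}[Proof of Theorem \ref{sequence} for the circle]
Apply Proposition \ref{sequenceQ}, with $Q=\QR$, to the sequence $(\hat f_{n})$, and take the images of the seven generators under $r$. This proves the first assertion.

For the second one, choose a preimage of each element of the finite set $\mathcal{G}$. A word which represents $f$ lifts to a word of the same length, which represents some $g$ with $r(g)=f$. Proposition \ref{sequenceQ} bounds $\|g\|$, hence also $\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the circle]
Let $\mathcal{G}$ be given by Theorem \ref{sequence} for the sequence $(f^{n})_{n\geq1}$. Fix $m\geq1$ and choose a preimage $g$ of $f^{m}$ with $K(g)\leq2K(f^{m})$. Then $\|f^{mq}\|\leq\|g^{q}\|$, and Lemma \ref{iterates} gives
$$\lim_{n\rightarrow+\infty}\frac{l_{\mathcal{G}}(f^{n})}{n}\leq\frac{2C\log(2K(f^{m}))}{m}.$$
If $\lambda(f)=0$, the right-hand side tends to $0$ as $m$ tends to infinity, so $f$ is distorted. The converse is Proposition \ref{easy}.
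\end{proof}

\section{Distortion elements with a prescribed growth}

\begin{proof}[Proof of Theorem \ref{example}]
Let $B=\{|z-5/2|\leq1\}$. Choose a smooth vector field supported in the interior of $B$ which vanishes at the centre and has linear part $\mathrm{diag}(1,-1)$ there. Let $(\psi_{t})$ be its flow. The differential at the centre and Gronwall's inequality give a constant $A$ such that
$$2t\leq\log K(\psi_{t})\leq At\qquad\mbox{for all }t\geq0.$$

Put $t_{j}=v_{j+1}-v_{j}$ for $j\geq0$ and $t_{j}=0$ for $j<0$. The sequence $(t_{j})_{j\geq0}$ is nonnegative and nonincreasing. Let $\Psi$ be equal to $\tau^{j}\psi_{t_{j}}\tau^{-j}$ on $\tau^{j}(B)$, for every $j\in\mathbb{Z}$, and to the identity elsewhere. As the $t_{j}$ are bounded, $\Psi$ is quasiconformal. We set $f=\tau\Psi$.

The map $f^{n}$ is equal to $\tau^{n}$ outside the discs $\tau^{j}(B)$. On $\tau^{j}(B)$, it is equal to
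$$\tau^{j+n}\,\psi_{t_{j}+\cdots+t_{j+n-1}}\,\tau^{-j}.$$
The sum $t_{j}+\cdots+t_{j+n-1}$ is at most $v_{n}$, with equality for $j=0$. Therefore
$$2v_{n}\leq\log K(f^{n})\leq Av_{n}.$$
The first inequality proves the first assertion, as in Proposition \ref{easy}.

The points $0$, $1$ and $\infty$ lie outside the discs, so their images under $f^{n}$ are $5n$, $5n+1$ and $\infty$. Thus $s(f^{n})=O(\log(1+n))$. Since $v_{n}\geq\log(1+n)$, we get $1+\log n+\|f^{n}\|=O(v_{n})$. Theorem \ref{sequence} gives the second assertion.
\end{proof}

\section{Extensions of the results}

Theorem \ref{sequence} is not restricted to the iterates of one element. It shows at once that every countable subset of $G$ lies in a subgroup with seven generators. We give two further consequences.

\begin{definition}
Let $H$ be a subgroup of $G$ generated by a finite set $\mathcal{H}$. We say that $H$ is \emph{undistorted} in $G$ if, for every finite set $\mathcal{G}\subset G$ with $H\subset\langle\mathcal{G}\rangle$, the ratio $l_{\mathcal{H}}/l_{\mathcal{G}}$ is bounded on $H\setminus\{1\}$.
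\end{definition}

\begin{theorem}
The subgroup $H$ is undistorted in $G$ if and only if there is a constant $A$ such that $l_{\mathcal{H}}(h)\leq A(1+\|h\|)$ for all $h\in H$.
\end{theorem}

\begin{proof}
The condition is sufficient by the second assertion of Theorem \ref{sequence}. If it fails, choose $h_{n}\in H$ with $l_{\mathcal{H}}(h_{n})\geq n(1+\|h_{n}\|)$. Let $\mathcal{G}$ be the union of $\mathcal{H}$ and of the set given by Theorem \ref{sequence} for $(h_{n})$. Then $l_{\mathcal{G}}(h_{n})\leq C(1+\log n)(1+\|h_{n}\|)$, so that $l_{\mathcal{H}}(h_{n})/l_{\mathcal{G}}(h_{n})$ tends to infinity.
\end{proof}

A \emph{length function} on $G$ is a map $\ell:G\rightarrow[0,+\infty)$ with $\ell(1)=0$, $\ell(f^{-1})=\ell(f)$ and $\ell(fg)\leq\ell(f)+\ell(g)$. No continuity or measurability is required. On $\QS$, we define $\Frag$ as the word length for the generating set $r(\Sigma)$. By Section 6, the estimates of Corollary \ref{qi} hold in this group too.

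\begin{theorem}\label{length}
For every length function $\ell$ on $G$, there is a constant $A$ such that $\ell\leq A\,\Frag$. In particular, $\ell(f)=O(1+\|f\|)$.
\end{theorem}

\begin{proof}
It is enough to show that $\ell$ is bounded on the elements with $\Frag\leq1$. We argue as in Cornulier's appendix to \cite{CF}. Suppose that $\Frag(g_{n})\leq1$ and $\ell(g_{n})\geq n$ for all $n$. The sizes $\|g_{n}\|$ are bounded, so Theorem \ref{sequence} provides a finite set $\mathcal{G}$ with $l_{\mathcal{G}}(g_{n})=O(\log n)$. Then $\ell(g_{n})\leq l_{\mathcal{G}}(g_{n})\max_{\mathcal{G}}\ell=O(\log n)$, a contradiction.
\end{proof}

Thus $\Frag$ is the largest length function on $G$, up to a multiplicative constant. The abstract group $G$ has a well-defined quasi-isometry type in the sense of Rosendal \cite{Ros}, and the group law alone determines the function $f\mapsto\log K(f)+\log(1+s(f))$ up to multiplicative and additive constants. For the corresponding theory for groups of all homeomorphisms, see \cite{MR}.

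\noindent\textbf{Remark.} We do not treat other manifolds. On the torus, the map $(x,y)\mapsto(x+\sin2\pi y,y)$ has $\lambda=0$, but it is undistorted even in $\mathrm{Homeo}_{0}(\mathbb{T}^{2})$ because $d_{n}$ grows linearly (see \cite{FH} and \cite[Proposition 2.1]{Mil}). So the criterion has to be modified there. For spheres of dimension at least three our proof does not apply, since Section 3 rests on the measurable Riemann mapping theorem.

\end{document}
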